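\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Si}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
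\newcommand{\cx}{\operatorname{cx}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\He}{\mathcal H}
\newcommand{\n}{\mathsf n}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathsf E}
\newcommand{\G}{\mathsf G}
\newcommand{\m}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\T}{\mathtt T}

\begin{document}

\title[Diagonal hooks and the complexity of Specht modules]{Diagonal hooks, quantum de Rham complexes and the complexity of Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C30, 20C08, 20G43}

\begin{abstract}
The VIGRE conjecture predicts that, in odd characteristic $p$, the complexity of a Specht module equals the $p$-weight of its partition unless the Young diagram is built from $p\times p$ squares. We prove the conjecture for all partitions with empty $p$-core whose $p$-quotient has distinct diagonal hook lengths, and for all partitions obtained by surrounding a $p$-core with diagonal hooks of lengths divisible by $p$. The general case remains open. The proof uses quantum de Rham complexes at a root of unity to construct cohomology classes with symmetric polynomial coefficients.
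\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Let $\F$ be a field of odd characteristic $p$, and let $S^\la$ be the Specht module of the symmetric group $\Si_n$ over $\F$ labelled by a partition $\la$ of $n$. Its {\em complexity} $\cx S^\la$ is the rate of growth of its minimal projective resolution or, equivalently, the dimension of its support variety. If $\la$ has $p$-weight $w$, then the defect groups of the block of $S^\la$ have $p$-rank $w$, and so
\begin{equation}\label{EUpper}
\cx S^\la\le w.
\end{equation}

A partition $\la$ is said to be $p\times p$ if all parts of $\la$ and of its conjugate $\la'$ are divisible by $p$. The VIGRE Algebra Group at the University of Georgia conjectured that the inequality~\eqref{EUpper} is strict exactly when $\la$ is $p\times p$, see \cite[Conjecture 1.2]{He}. Hemmer~\cite{He} proved that it is strict for $p\times p$ partitions, and posed the converse as \cite[Problem 5.1]{He}. Lim established equality for a class of $p$-regular partitions~\cite{L1}, for hook partitions~\cite{L2}, and for Specht modules with abelian vertices~\cite{L3}. The last class contains all Specht modules of weight less than $p$.

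In this paper we prove the conjecture for two families of partitions in which the weight and the size of the Durfee square are unrestricted. Recall that the {\em diagonal hooks} of a partition are the hooks at its nodes $(1,1),(2,2),\dots$. Our first result concerns the principal block of $\Si_{pw}$, which is where the $p\times p$ partitions lie. For a partition $\la$ of $pw$ with empty $p$-core, let $\ka(\la)$ be the partition of $w$ whose parts are the diagonal hook lengths of all $p$ components of the $p$-quotient of $\la$.

\begin{MainTheorem}\label{TA}
Let $\la$ be a partition of $pw$ with empty $p$-core. If the parts of $\ka(\la)$ are distinct, then $\cx S^\la=w$.
\end{MainTheorem}

Some hypothesis of this kind is necessary: if $\la$ is $p\times p$, then every part of $\ka(\la)$ occurs $p$ times. The second result applies in every block.

\begin{MainTheorem}\label{TB}
Let $\la$ be a partition whose first $r$ diagonal hooks have lengths $h_1,\dots,h_r$ divisible by $p$. Then
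\[
\cx S^\la\ge (h_1+\dots+h_r)/p.
\]
In particular, if deleting the first $r$ rows and columns of $\la$ leaves a $p$-core, then $\cx S^\la$ is the $p$-weight of $\la$.
\end{MainTheorem}

For example, let $p=3$, $r\ge3$ and $\la=(2r-1,2r-2,\dots,r+1,r,r,r)$. The diagonal hook lengths are $3r,\dots,6,3$, so $S^\la$ has complexity $r(r+1)/2$. Neither $\la$ nor $\la'$ is $3$-regular, and by~\cite{L3} the vertices of $S^\la$ are non-abelian, since $\la$ has a hook of length $9$.

The case of Theorem~\ref{TA} in which $\ka(\la)$ has one part is the principal block case of Lim's theorem on hooks. For a larger Durfee square we obtain:

\begin{MainCorollary}\label{CC}
Fix $r\ge1$, and consider the partitions $\la$ of $pw$ with empty $p$-core and Durfee square of side $r$. The proportion of these for which $\cx S^\la=w$ is $1-O(1/w)$ as $w\to\infty$.
\end{MainCorollary}

We do not settle the whole conjecture. The obstacle created by repeated parts of $\ka(\la)$ is described in Remark~\ref{RTies}.

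The lower bounds in Theorems~\ref{TA} and~\ref{TB} are proved for the complex Hecke algebra at a root of unity of any odd order $e\ge3$, and then transferred to $\Si_n$ by taking $e=p$. This reduction and the necessary facts on quantum $\mathfrak{gl}_N$ are in Section~\ref{SPrelim}.

Section~\ref{SDeRham} deals with the quantum de Rham complexes $\Om_m$ of Wess and Zumino~\cite{WZ}. Tensoring with $\Om_m$ has the effect of adding disjoint ribbons of sizes divisible by $e$ to a Young diagram, see Proposition~\ref{PStrip}. The use of de Rham and Koszul complexes in functor cohomology goes back to Franjou, Lannes and Schwartz~\cite{FLS}, and Cha{\l}upnik~\cite{Ch} related their analogues for Schur functors to cores and quotients. In Section~\ref{STab} we estimate the heights of the tableaux that arise. The estimate refines the classical observation that the diagonal hook lengths of $\la$ form the most dominant cycle type on which the character $\chi^\la$ is non-zero.

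In Section~\ref{SFamily} we attach to $\la$ a finite-dimensional complex $C$, and deform its differential over $R=\C[x_1,\dots,x_w]$. The two properties that we need are the following:
\begin{enumerate}
\item[{\rm (i)}] If the cohomology of $C\otimes R$ is not a torsion $R$-module, then the Specht module has complexity at least $w$ (Proposition~\ref{PDetect}).
\item[{\rm (ii)}] A finite extension of $\Si_w$ acts on $C\otimes R$, and the invariants of its Young subgroups in the cohomology of $C$ are computed by tensor products of de Rham complexes (Proposition~\ref{PInv}).
\end{enumerate}
In Section~\ref{SMain} we take an invariant class of the smallest possible degree in $x_1,\dots,x_w$, and show that the obstructions to deforming it lie in zero groups. Symmetric vectors of lowest degree play a similar role for conformal blocks of level one, cf.~\cite{RSV}. Pairing the resulting cycle with a cocycle constructed in the same way shows that it is not torsion.

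\section{Preliminaries}\label{SPrelim}

Throughout, $e\ge3$ is an odd integer and $v\in\C$ is a primitive $e$th root of unity. Differentials have degree $+1$ unless stated otherwise, and tensor products of graded maps obey the Koszul sign rule.

\subsection{Partitions and ribbons}\label{SSPar}
For a sequence $\mu=(\mu_1,\dots,\mu_l)$ of positive integers, put $\n(\mu):=\sum_a(a-1)\mu_a$.

We draw a partition $\al$ by placing {\em beads} at the points $\al_i-i+\frac12$ of $\Z+\frac12$ for $i\ge1$. The other points are {\em gaps}. Let $\A(\al)$ be the set of positive beads. Then the set of negative gaps is $-\A(\al')$, and both sets have $r$ elements, where $r$ is the side of the Durfee square. If $s_1>\dots>s_r$ and $t_1>\dots>t_r$ are the elements of $\A(\al)$ and $\A(\al')$, then the $k$th diagonal hook has length $s_k+t_k$ and leg length $t_k-\frac12$.

A {\em broken ribbon} is a skew shape without $2\times2$ squares. Its edge-connected components are {\em ribbons}. The {\em height} of a ribbon is one less than the number of its rows, and the height $\hgt(\be/\al)$ of a broken ribbon is the sum of the heights of its components. If there are $c$ components, then
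\begin{equation}\label{EHtConj}
\hgt(\be/\al)+\hgt(\be'/\al')+c=|\be/\al|.
\end{equation}
Adding a ribbon of size $m$ moves a bead from a point $s$ to a gap $s+m$, and the height of the ribbon is the number of beads jumped over. Adding a broken ribbon amounts to several such moves with pairwise disjoint intervals $[s,s+m]$. An {\em $e$-strip} is a non-empty broken ribbon all of whose components have size divisible by $e$.

The partition $\al$ has empty $e$-core if and only if each residue class modulo $e$ contains as many positive beads as negative gaps. In that case, pair the $i$th largest positive bead $s$ of each class with the $i$th smallest negative gap $-t$ of the same class. We call the resulting pairs $(s,t)$ the {\em canonical pairs} of $\al$. The numbers $(s+t)/e$ are the diagonal hook lengths of the components of the $e$-quotient, cf.~\cite[\S2.7]{JK}. As in the introduction, they form a partition $\ka(\al)$.

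\subsection{Hecke algebras and complexity}
The complexity $\cx M$ of a finite-dimensional module $M$ is the least integer $c\ge0$ such that the $i$th term of its minimal projective resolution has dimension $O(i^{c-1})$. It does not change under field extensions.

Let $\He_n$ be the Hecke algebra of $\Si_n$ over $\C$, with quadratic relations $(T_i-v)(T_i+v^{-1})=0$. It is self-injective and free over its parabolic subalgebras. Let $S^\la_v$ be its Specht module~\cite{DJ}. The usual conventions for Specht modules differ by conjugating $\la$ and twisting by an automorphism. The choice is immaterial here, since all our hypotheses are invariant under conjugation.

\begin{Lemma}\label{LSpec}
If $e=p$, then $\cx S^\la\ge\cx S^\la_v$.
\end{Lemma}

\begin{proof}
The Hecke algebra and its Specht module have forms over the complete discrete valuation ring $\Z_p[v]$, which reduce to $\F_p\Si_n$ and its Specht module. A minimal projective resolution of the Specht lattice reduces to a minimal projective resolution over $\F_p\Si_n$. Over the field of fractions it gives a projective resolution with terms of the same dimensions.
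\end{proof}

\subsection{Quantum $\mathfrak{gl}_N$}\label{SSQ}
Fix $N\ge\max(n,e)$. Let $U$ be Lusztig's divided power form of the quantized enveloping algebra of $\mathfrak{gl}_N$, specialized at $v$. By a {\em module} we now mean a finite-dimensional polynomial $U$-module of type $1$, and an unadorned $\Hom$ is taken over $U$. The modules of a given degree are the modules over a $q$-Schur algebra. We write $M_\ga$ for weight spaces, $V$ for the natural module, and $\De(\al)$ and $\nabla(\al)$ for the Weyl and dual Weyl modules. A module is {\em good} if it is filtered by dual Weyl modules. We use the following standard facts. For the first two, see~\cite{Do,DPS}.

\smallskip
\noindent (Q1) The character of $\nabla(\al)$ is the Schur polynomial $s_\al$. We have $\dim\Hom(\De(\al),\nabla(\be))=\delta_{\al,\be}$ and $\Ext^{>0}(\De(\al),\nabla(\be))=0$. Direct summands and tensor products of good modules are good. A good module $M$ has a functorial filtration with quotients $\nabla(\al)\otimes\Hom(\De(\al),M)$.

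\smallskip
\noindent (Q2) For $m\le N$ we have $\End(V^{\otimes m})=\He_m$, and $\Hom(V^{\otimes m},M)\cong M_{(1^m)}$ naturally in the module $M$. Moreover, $\Hom(\De(\la),V^{\otimes n})\cong S_v^\la$. The quantum symmetric and exterior powers are $S^m=\nabla((m))$ and $\La^m=\nabla((1^m))$. For $m<e$ they are direct summands of $V^{\otimes m}$.

\smallskip
\noindent (Q3) The category of modules is braided \cite[Chapter 32]{Lu}. We choose conventions so that the braiding $T$ of $V\otimes V$ is given on the standard basis by
\[
T(\epsilon_i\otimes\epsilon_j)=
\begin{cases}
\epsilon_j\otimes\epsilon_i&\text{if } i<j,\\
v\,\epsilon_i\otimes\epsilon_i&\text{if } i=j,\\
\epsilon_j\otimes\epsilon_i+(v-v^{-1})\epsilon_i\otimes\epsilon_j&\text{if } i>j.
\end{cases}
\]

\smallskip
\noindent (Q4) The space $\Hom(\De(\be),\nabla(\al)\otimes M)$ is isomorphic, naturally in $M$, to the space of all $f\in M_{\be-\al}$ such that, for $1\le i<N$,
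\[
E_i^{(j)}f=0\quad(j>\al_i-\al_{i+1}),\qquad F_i^{(j)}f=0\quad(j>\be_i-\be_{i+1}).
\]
This is the presentation of the tensor product of a lowest weight and a highest weight Weyl module, see \cite[\S\S23.3, 31.2]{Lu}.

\smallskip
By (Q1), the functor $\Hom(\De(\be),-)$ preserves quasi-isomorphisms between bounded complexes of good modules. Also, for good modules $M$ and $M'$, the space $\Hom(\De(\be),M\otimes M')$ has a filtration, natural in $M$ and $M'$, with quotients
\begin{equation}\label{EFilt}
\Hom(\De(\al),M)\otimes\Hom(\De(\be),\nabla(\al)\otimes M').
\end{equation}

\begin{Lemma}\label{LFlip}
If all weights of a module $L$ lie in $e\Z^N$, then the braidings $L\otimes M\to M\otimes L$ and $M\otimes L\to L\otimes M$ are the ordinary flips for every module $M$.
\end{Lemma}

\begin{proof}
The braiding is composed of the flip, the operator acting by $v^{(\ga,\ga')}$ on a product of weight spaces, and the quasi-$R$-matrix. The second factor is trivial since $v^e=1$. By \cite[\S8.30]{Ja}, the third is a product, over the positive roots $\rho$, of series with constant term $1$ whose other terms are multiples of
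\[
[j]!\,F_\rho^{(j)}\otimes E_\rho^{(j)}=F_\rho^j\otimes E_\rho^{(j)}=F_\rho^{(j)}\otimes E_\rho^j\qquad(j>0),
\]
up to the order of the tensor factors. The root vectors $E_\rho$ and $F_\rho$ annihilate $L$, because $\rho\notin e\Z^N$.
\end{proof}

\section{Quantum de Rham complexes}\label{SDeRham}

\subsection{The two differentials}
Let $\Om$ be the braided tensor product of the algebras $\bigoplus_mS^m$ and $\bigoplus_m\La^m$. It is generated by two copies of $V$, with bases $u_1,\dots,u_N$ and $\theta_1,\dots,\theta_N$. For $\xi\in V\otimes V$, write $uu(\xi)$, $u\theta(\xi)$, $\theta u(\xi)$ and $\theta\theta(\xi)$ for the four corresponding quadratic expressions. Then the defining relations of $\Om$ are
\begin{equation}\label{ERel}
uu((T-v)\xi)=0,\qquad\theta\theta((T+v^{-1})\xi)=0,\qquad\theta u(\xi)=u\theta(T\xi).
\end{equation}
We have $\Om=\bigoplus_m\Om_m$ and $\Om_m=\bigoplus_a\Om_m^a$, where $\Om_m^a=S^{m-a}\otimes\La^a$ is placed in cohomological degree $a$. Each $\Om_m^a$ is good. Let $\si$ be the algebra automorphism acting on $\Om_m^a$ by $(-1)^av^{-m}$.

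\begin{Lemma}\label{LDiff}
There are $U$-linear operators $d$ and $\iota$ on $\Om$ such that
\[
du_i=\theta_i,\quad d\theta_i=0,\quad\iota u_i=0,\quad\iota\theta_i=u_i,
\]
\[
d(fg)=d(f)g+\si(f)d(g),\qquad\iota(fg)=\iota(f)g+\si(f)\iota(g).
\]
They satisfy $d^2=\iota^2=0$. On $\Om_m$, the operator $d\iota+\iota d$ is a scalar, which vanishes if and only if $e$ divides $m$.
\end{Lemma}

\begin{proof}
The formulas define $U$-linear operators on the free algebra. They send $\theta u(\xi)-u\theta(T\xi)$ to $-\theta\theta((T+v^{-1})\xi)$ and $-v^{-1}uu((T-v)\xi)$, respectively. Modulo the third relation in~\eqref{ERel}, we have
\[
d(uu(\xi))=u\theta((T+v^{-1})\xi),\qquad\iota(\theta\theta(\xi))=-v^{-1}u\theta((T-v)\xi).
\]
Since $(T-v)(T+v^{-1})=0$, both operators descend to $\Om$.

Both anticommute with $\si$. Hence each $\phi\in\{d^2,\iota^2,d\iota+\iota d\}$ satisfies $\phi(fg)=\phi(f)g+\si^2(f)\phi(g)$. Evaluating on the generators, we find that $d^2=\iota^2=0$ and that $d\iota+\iota d$ acts on $\Om_m$ by $1+v^{-2}+\dots+v^{-2(m-1)}$.
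\end{proof}

From now on, $\Om_m$ is a complex with the differential $d$. If $e$ divides $m$, then $\si=(-1)^a$ on $\Om_m^a$. Therefore multiplication $\Om_e^{\otimes h}\to\Om_{eh}$ is a chain map for both $d$ and $\iota$.

\subsection{Cohomology}
The next lemma is the quantum form of the exactness of the Koszul complex and of the Cartier isomorphism.

\begin{Lemma}\label{LCartier}
We have:
\begin{enumerate}
\item[{\rm (i)}] For $m>0$, the operator $\iota$ is exact on $\Om_m$.
\item[{\rm (ii)}] All weights of $H(\Om_e)$ lie in $e\Z^N$.
\item[{\rm (iii)}] Multiplication identifies $H(\Om_{eh})$ with the $h$th graded symmetric power of the graded vector space $H(\Om_e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{ERel}, we have $\theta_i^2=0$ and $\theta_iu_i=vu_i\theta_i$, while $\theta_iu_j=u_j\theta_i$ and $u_ju_i=vu_iu_j$ for $i<j$. So the ordered products
\begin{equation}\label{EBasis}
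u_1^{m_1}\theta_1^{a_1}\cdots u_N^{m_N}\theta_N^{a_N}\qquad(m_i\ge0,\ a_i\in\{0,1\})
\end{equation}
form a basis of $\Om$. Up to non-zero scalars in the differentials, a weight space $\Om_\ga$ is thus the tensor product of the spaces $\langle u_i^m,u_i^{m-1}\theta_i\rangle$ with $m=\ga_i>0$. On such a space,
\[
d(u_i^m)=[m]u_i^{m-1}\theta_i,\qquad\iota(u_i^{m-1}\theta_i)=v^{1-m}u_i^m.
\]
This proves (i). It also shows that $d=0$ on $\Om_\ga$ if $\ga\in e\Z^N$, and that $\Om_\ga$ is acyclic otherwise. Hence (ii) holds, and $H(\Om)$ is isomorphic to the subalgebra $\bigoplus_{\ga\in e\Z^N}\Om_\ga$.

This subalgebra has a basis of ordered monomials in $z_i:=u_i^e$ and $\zeta_i:=u_i^{e-1}\theta_i$, with each $\zeta_i$ occurring at most once. For (iii), it remains to check that it is graded commutative. The $z_i$ commute with the $u_j$. They span the submodule $H^0(\Om_e)$ of $S^e$, so they commute with the $\theta_j$ by Lemma~\ref{LFlip}. Clearly $\zeta_i^2=0$. Finally, let $i\ne j$. As $\iota\zeta_i=vz_i$, the element $\zeta_i\zeta_j+\zeta_j\zeta_i$ is killed by $\iota$. It lies in the top degree of its weight space, where $\iota$ is injective by (i), so it is zero.
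\end{proof}

\subsection{Adding strips}
For partitions $\al,\be$ with $|\be|\le n$ and $m:=|\be|-|\al|>0$, consider the complex
\[
K(\be/\al):=\Hom(\De(\be),\nabla(\al)\otimes\Om_m).
\]
It also carries the operator $\iota$, which is exact by Lemma~\ref{LCartier}(i) and (Q1).

\begin{Proposition}\label{PStrip}
We have:
\begin{enumerate}
\item[{\rm (i)}] $K(\be/\al)$ is acyclic unless $\al\subset\be$ and $\be/\al$ is an $e$-strip.
\item[{\rm (ii)}] If $\be/\al$ is an $e$-strip, then $K(\be/\al)$ is concentrated in the degrees from $\hgt(\be/\al)$ to $m-\hgt(\be'/\al')$.
\item[{\rm (iii)}] If $\be/\al$ is a connected $e$-strip of height $h$, then $K(\be/\al)$ has dimension one in each of the degrees $h$ and $h+1$. Its differential is zero, and $\iota$ is non-zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (Q1) and the Pieri rules, $\dim K(\be/\al)^a$ is the number of ways to obtain $\be$ from $\al$ by adding a horizontal strip and then a vertical strip of size $a$. There are none unless $\be/\al$ is a broken ribbon. In each ribbon the only choice concerns its top right node. So, if there are $c$ components, then
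\[
\sum_a\dim K(\be/\al)^a\,q^a=q^{\hgt(\be/\al)}(1+q)^c.
\]
Together with~\eqref{EHtConj}, this gives (ii) and the dimensions in (iii). In the situation of (iii), exactness makes $\iota$ an isomorphism between the two components, and then $d\iota+\iota d=0$ forces $d=0$.

For (i), suppose that $\be/\al$ is a broken ribbon but not an $e$-strip. Take the highest component whose size is not divisible by $e$, and let $k$ be its last row. Then $\be_{k+1}\le\al_k$, and the number $m'$ of nodes of $\be/\al$ in the first $k$ rows is not divisible by $e$.

Regard $K(\be/\al)$ as a subspace of $\Om_{\be-\al}$ by (Q4). Since $\be_{k+1}\le\al_k$, the vectors $E_k^{(j)}f$ and $F_k^{(j)}f$ in (Q4) have weights with a negative entry. So only the conditions with $i\ne k$ need to be imposed. Let $\Om'$ and $\Om''$ be the subalgebras generated by the $u_i,\theta_i$ with $i\le k$ and with $i>k$, respectively. By~\eqref{EBasis}, multiplication $\Om'\otimes\Om''\to\Om$ is bijective. The operator
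\[
\iota'\colon fg\mapsto\iota(f)g\qquad(f\in\Om',\ g\in\Om'')
\]
commutes with $E_i^{(j)}$ and $F_i^{(j)}$ for $i\ne k$, and hence preserves $K(\be/\al)$. We have $(d\iota'+\iota'd)(fg)=(d\iota+\iota d)(f)g$. On $\Om_{\be-\al}$ this is the scalar of Lemma~\ref{LDiff} for $m'$, which is non-zero. Thus $K(\be/\al)$ is contractible.
\end{proof}

\section{Strip tableaux and matchings}\label{STab}

\subsection{The height of a strip tableau}
A {\em strip tableau} $\T$ of shape $\nu$ and type $\mu=(\mu_1,\dots,\mu_l)$ is a chain of partitions
\[
\varnothing=\nu^0\subset\nu^1\subset\dots\subset\nu^l=\nu
\]
such that $\nu^a/\nu^{a-1}$ is an $e$-strip of size $e\mu_a$ for every $a$. Its height $\hgt\T$ is the sum of the heights of these strips. Conjugating all $\nu^a$ gives a strip tableau $\T'$ of shape $\nu'$.

A {\em numbering} of $\nu$ is a pair $\m=(s,t)$, where $s=(s_1,\dots,s_r)$ and $t=(t_1,\dots,t_r)$ list the elements of $\A(\nu)$ and $\A(\nu')$ in arbitrary orders. It is a {\em matching} if $e$ divides $s_k+t_k$ for all $k$. Put $\m':=(t,s)$ and $\asc(s):=|\{k<l\mid s_k<s_l\}|$, and define
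\[
\E(\m):=\frac1e\sum_{k=1}^r(k-1)(s_k+t_k),\qquad
\G(\m):=\sum_{k=1}^r\Big(t_k-\frac12\Big)+\asc(s)-\asc(t).
\]
Note that
\begin{equation}\label{EGG}
\G(\m)+\G(\m')=|\nu|-r.
\end{equation}
A matching $\m$ determines a strip tableau $\T_\m$, whose $k$th step moves a bead from $-t_k$ to $s_k$. All its strips are connected. Counting the beads jumped over, we get $\hgt\T_\m=\G(\m)$.

\begin{Lemma}\label{LHeight}
Let $\T$ be a strip tableau of shape $\nu$ and type $\mu$. There is a matching $\m$ of $\nu$ such that $\delta:=\n(\mu)-\E(\m)$ is non-negative and
\[
\hgt\T\ge\G(\m)-2\delta,\qquad\hgt\T'\ge\G(\m')-2\delta.
\]
If $\delta=0$, then $\T=\T_\m$.
\end{Lemma}

\begin{proof}
Each ribbon of $\T$ is a move which takes a bead to the right and a gap to the left. Call the move {\em central} if its interval contains $0$, and otherwise call it a {\em left} or a {\em right} move according to the side of $0$ on which it lies. Each step contains at most one central move.

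Let the central moves occur at the steps $a_1<\dots<a_r$. The $k$th of them produces a positive bead and a negative gap, and we give both the label $k$. A right move displaces a labelled bead, and a left move displaces a labelled gap. If the label is $k$, this happens at a step $a>a_k$, and we call $a-a_k$ the {\em delay} of the move. Let $\delta_0$ be the sum of all delays.

Let $s_k$ and $-t_k$ be the final positions of the bead and the gap labelled $k$. All moves have length divisible by $e$, so $\m:=(s,t)$ is a matching of $\nu$. The number $\n(\mu)$ is the sum over all moves of $(a-1)h$, where $a$ is the step and $eh$ is the length of the move. The moves with label $k$ have total length $s_k+t_k$. Hence
\[
\n(\mu)\ge\frac1e\sum_k(a_k-1)(s_k+t_k)+\delta_0\ge\E(\m)+\delta_0.
\]
So $\delta\ge\delta_0\ge0$. If $\delta=0$, then all moves are central and $a_k=k$, that is, $\T=\T_\m$.

We now count the beads jumped over. If $k<l$ and $s_k<s_l$, then the bead $l$ jumps over the bead $k$ at least once. So positive points contribute at least $\asc(s)$ to $\hgt\T$.

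Let $c$ be the number of left moves. The total number of negative points jumped over is $\sum_k(t_k-\frac12)-c$. From this we must subtract the number of jumps of one labelled gap over another. For $k<l$, the jumps of the gaps $k$ and $l$ over each other alternate, beginning with a jump of $l$ over $k$, and their number is odd if and only if $t_k<t_l$. So the number to be subtracted is $\asc(t)+2j$, where $j$ counts the jumps of a gap over a gap with a larger label. Such jumps occur only in left moves. A left move of delay $g$ makes at most $g-1$ of them, since at most one gap is labelled at each intervening step. Therefore $c+2j\le2\delta_0$, and
\[
\hgt\T\ge\G(\m)-c-2j\ge\G(\m)-2\delta.
\]
The same construction applied to $\T'$ yields $\m'$, which gives the other inequality.
\end{proof}

\subsection{Extremal matchings}
Let $\la$ be a partition of $n$, and let $w\ge1$ satisfy $ew\le n$. Denote by $\mathcal M(\la,w)$ the set of all matchings of all partitions $\nu\subseteq\la$ of size $ew$. We say that $\m_0\in\mathcal M(\la,w)$ is {\em extremal} if, for every other $\m\in\mathcal M(\la,w)$, the number $\varepsilon:=\E(\m)-\E(\m_0)$ is positive and
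\[
\G(\m)\ge\G(\m_0)-(2e-2)\varepsilon,\qquad\G(\m')\ge\G(\m_0')-(2e-2)\varepsilon.
\]

\begin{Lemma}\label{LExtremal}
The set $\mathcal M(\la,w)$ has an extremal element in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $n=ew$, the $e$-core of $\la$ is empty, and $\ka(\la)$ has distinct parts;
\item[{\rm (ii)}] the first $r$ diagonal hook lengths of $\la$ are divisible by $e$ and have sum $ew$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Here $\nu=\la$. Let $\m_0$ list the canonical pairs $(s_k,t_k)$ in order of decreasing $s_k+t_k$. We transform an arbitrary matching $\m=(s,t)$ into $\m_0$.

Suppose that $k<l$, $s_k<s_l$ and $s_k\equiv s_l$ modulo $e$. Exchanging $s_k$ and $s_l$ gives another matching. It decreases $\E$ by $(l-k)(s_l-s_k)/e\ge l-k$, and changes $\asc(s)$ by less than $2(l-k)$. The same applies to $t$. When no such exchange is possible, the pairs $(s_k,t_k)$ are the canonical pairs in some order. If this is not $\m_0$, then $s_k+t_k<s_{k+1}+t_{k+1}$ for some $k$, because the parts of $\ka(\la)$ are distinct. Exchanging these two pairs decreases $\E$ by at least $1$, and changes each of $\asc(s)$ and $\asc(t)$ by $1$. Repeating this, we reach $\m_0$.

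At every stage $\E$ decreases, and both $\G(\m)$ and $\G(\m')$ change by at most twice the decrease. So $\m_0$ is extremal.

(ii) Let $\nu_0$ be the union of the first $r$ diagonal hooks of $\la$. Let $\m_0$ be its numbering with both sequences decreasing, which is a matching by hypothesis. Let $\m$ be any numbering of a partition $\nu\subseteq\la$ of size $ew$. Sort its two sequences separately into decreasing order, by exchanging adjacent entries. Each exchange decreases $\E$ by at least $1/e$, and changes both $\G(\m)$ and $\G(\m')$ by $1$.

For the sorted numbering $\m_1$ we have
\[
e\,\E(\m_1)=\sum_{(i,j)\in\nu}(\min(i,j)-1),
\]
while $\G(\m_1)$ and $\G(\m_1')$ count the nodes of $\nu$ below and above the diagonal. Put $c:=|\nu\setminus\nu_0|=|\nu_0\setminus\nu|$. A node $(i,j)$ of $\la$ lies in $\nu_0$ if and only if $\min(i,j)\le r$. Hence passing from $\m_1$ to $\m_0$ decreases $\E$ by at least $c/e$, and changes each of the two counts by at most $c$. Since $e\le2e-2$, it follows that $\m_0$ is extremal.
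\end{proof}

\section{A family of complexes}\label{SFamily}

In this section $\la$ is a partition of $n=ew+f$, with $w\ge1$ and $f\ge0$.

\subsection{The complex $X$}
Write $\Om^a:=\Om_e^a$. Splicing the de Rham and Koszul complexes, we obtain a complex
\[
X:\quad\Om^0\xrightarrow{d}\Om^1\xrightarrow{d}\cdots\xrightarrow{d}\Om^{e-1}\xrightarrow{\iota d}\Om^{e-1}\xrightarrow{\iota}\cdots\xrightarrow{\iota}\Om^1\xrightarrow{\iota}\Om^0
\]
in degrees $0,\dots,2e-1$. Denote its differential by $\partial$. We regard $\Om_e$ as a subcomplex of $X$, using $\iota\colon\Om^e\to X^e$ in degree $e$. By Lemma~\ref{LCartier}(i), the inclusion is a quasi-isomorphism.

Define three operators of odd degree on $X$:
\begin{itemize}
\item $b$ is the identity $X^0\to X^{2e-1}$, and is zero on the other terms;
\item $y\colon X^a\to X^{a-1}$ is $\iota$ for $a<e$, the identity for $a=e$, and $d$ for $a>e$;
\item $y'$ is minus the identity $X^1\to X^{2e-2}$, and is zero on the other terms.
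\end{itemize}
The operator $y$ restricts to $\iota$ on $\Om_e$.

\begin{Lemma}\label{LX}
Let $x$ be an indeterminate of degree $2-2e$. Then $\partial+xb$ is a differential on $X[x]$, and it anticommutes with $y+xy'$.
\end{Lemma}

\begin{proof}
The products $b^2$, $b\partial$, $\partial b$, $by'$ and $y'b$ are all zero. On every term of $X$, the operator $\partial y+y\partial$ equals $d\iota+\iota d=0$. Finally, $by+yb$ has the two components $d\colon X^0\to X^{2e-2}$ and $\iota\colon X^1\to X^{2e-1}$, and these cancel the two components of $\partial y'+y'\partial$.
\end{proof}

Define
\[
C:=\Hom(\De(\la),X^{\otimes w}\otimes V^{\otimes f}),\qquad R:=\C[x_1,\dots,x_w].
\]
We again write $\partial$ for the differential of $C$. Let $b_i$, $y_i$ and $y_i'$ be the operators induced by $b$, $y$ and $y'$ on the $i$th copy of $X$. By Lemma~\ref{LX},
\[
D:=\partial+B,\qquad\text{where } B:=\sum_{i=1}^wx_ib_i,
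\]
is an $R$-linear differential on $C\otimes R$, which anticommutes with each
\[
\tilde y_i:=y_i+x_iy_i'.
\]
Moreover, $B^2=0$ and $\partial B+B\partial=0$.

\subsection{Detecting complexity}

\begin{Proposition}\label{PDetect}
If $H(C\otimes R,D)$ is not a torsion $R$-module, then $\cx S_v^\la\ge w$.
\end{Proposition}

\begin{proof}
In $X[x^{\pm1}]$, the component $xb$ of the differential is an isomorphism from $X^0[x^{\pm1}]$ to $X^{2e-1}[x^{\pm1}]$. Cancelling it, we see that $X[x^{\pm1}]$ is homotopy equivalent over $\C[x^{\pm1}]$ to a complex
\[
P=\bigoplus_{a=1}^{2e-2}X^a[x^{\pm1}].
\]
This complex is periodic, with one of the modules $X^1,\dots,X^{2e-2}$ in each total degree. By (Q2), its terms are direct summands of $V^{\otimes e}$.

Thus $Q:=\Hom(V^{\otimes e},P)$ is a complex of projective right $\He_e$-modules. We claim that it is exact. By (Q2) and Lemma~\ref{LCartier}(ii), the complex $\Hom(V^{\otimes e},X)$ is exact. The filtration by powers of $x$ is finite in each degree, so $\Hom(V^{\otimes e},X[x])$ is exact as well, and inverting $x$ proves the claim. Hence $Q/Q^{>0}$ is a projective resolution of a finite-dimensional right $\He_e$-module $M$.

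Put $L:=\C[x_1^{\pm1},\dots,x_w^{\pm1}]$ and $R^-:=\C[x_1^{-1},\dots,x_w^{-1}]$, and consider
\begin{align*}
Z&:=\Hom(\De(\la),P^{\otimes w}\otimes V^{\otimes f}),\\
Z^-&:=\Hom(\De(\la),(P/P^{>0})^{\otimes w}\otimes V^{\otimes f}).
\end{align*}
By (Q2), we have $Z^-\cong(Q/Q^{>0})^{\otimes w}\otimes_{\He_e^{\otimes w}}S_v^\la$, so
\begin{equation}\label{ETor}
H^{-i}(Z^-)\cong\Tor_i^{\He_e^{\otimes w}}(M^{\otimes w},S_v^\la).
\end{equation}

The complex $Z$ is free of finite rank over $L$ and is homotopy equivalent to $C\otimes L$. By hypothesis, it does not become acyclic over the field of fractions of $L$. The same is then true of $\Hom_L(Z,L)$. Taking constant terms identifies the graded dual of $Z^-$ with an $R^-$-subcomplex of $\Hom_L(Z,L)$ of full rank. So the graded dual of $H(Z^-)$ contains a free $R^-$-module on a homogeneous generator. Consequently, the sum of the dimensions of~\eqref{ETor} over $i\le j$ is at least a positive multiple of $j^w$ for large $j$.

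On the other hand, \eqref{ETor} can be computed from the minimal projective resolution of $S_v^\la$ over $\He_n$. So the same sum is $O(j^{c})$, where $c=\cx S_v^\la$.
\end{proof}

\subsection{Symmetry}
The braiding gives an action on $X^{\otimes w}$ of the braid group, rather than of $\Si_w$. We replace it by the action of a finite group.

Let $\mathcal G$ be the group of pairs $(g,\pi)$, where $\pi\in\Si_w$ and $g$ is a $U$-linear automorphism of the complex $X^{\otimes w}$, subject to the following conditions:
\begin{enumerate}
\item[(a)] $gb_ig^{-1}=b_{\pi(i)}$ and $gy_ig^{-1}=y_{\pi(i)}$ for all $i$;
\item[(b)] $g$ preserves the subcomplex $\Om_e^{\otimes w}$;
\item[(c)] $g$ acts on $H(X^{\otimes w})=H(\Om_e)^{\otimes w}$ as the signed place permutation $\pi$.
\end{enumerate}
This is a complex linear algebraic group.

\begin{Lemma}\label{LGamma}
There is a finite subgroup $\Ga\le\mathcal G$ which maps onto $\Si_w$.
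\end{Lemma}

\begin{proof}
Let $g$ be the braiding of the $i$th and $(i+1)$st factors, taken with the Koszul sign, and let $\pi=(i,i+1)$. Conditions (a) and (b) hold by the naturality of the braiding. Condition (c) follows from naturality and Lemmas~\ref{LFlip} and~\ref{LCartier}(ii). So $\mathcal G$ maps onto $\Si_w$. By \cite[Lemme 5.11]{BS}, every complex linear algebraic group has a finite subgroup meeting all its connected components.
\end{proof}

Fix such a group $\Ga$. It acts on $C$ through the first coordinate and on $R$ through the second, and its diagonal action on $C\otimes R$ commutes with $\partial$ and $B$.

Let $\mu=(\mu_1,\dots,\mu_l)$ be a partition of $w$. Divide $\{1,\dots,w\}$ into consecutive intervals $I_1,\dots,I_l$ of sizes $\mu_1,\dots,\mu_l$, and let $\Ga_\mu\le\Ga$ be the preimage of the corresponding Young subgroup. Define the complex
\[
C(\mu):=\Hom(\De(\la),\Om_{e\mu_1}\otimes\dots\otimes\Om_{e\mu_l}\otimes V^{\otimes f}).
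\]
Let $\iota_a$ be the operator induced by $\iota$ on the $a$th factor. It anticommutes with the differential by Lemma~\ref{LDiff}.

\begin{Proposition}\label{PInv}
There is a graded isomorphism $H(C)^{\Ga_\mu}\cong H(C(\mu))$, under which $Y_a:=\sum_{i\in I_a}y_i$ corresponds to $\iota_a$ for every $a$.
\end{Proposition}

\begin{proof}
By (a), each $Y_a$ commutes with $\Ga_\mu$. Inclusion and multiplication give chain maps
\[
(X^{\otimes w})^{\Ga_\mu}\longleftarrow(\Om_e^{\otimes w})^{\Ga_\mu}\longrightarrow\Om_{e\mu_1}\otimes\dots\otimes\Om_{e\mu_l}.
\]
The first commutes with $Y_a$, and the second intertwines $Y_a$ and $\iota_a$. Taking $\Ga_\mu$-invariants is exact, so the first map is a quasi-isomorphism. By (c) and Lemma~\ref{LCartier}(iii), the second induces on cohomology the natural map from graded symmetric tensors to graded symmetric powers. This is an isomorphism in characteristic zero. All three complexes consist of good modules, since invariants are direct summands. It remains to apply $\Hom(\De(\la),-\otimes V^{\otimes f})$.
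\end{proof}

\section{Complexity of Specht modules}\label{SMain}

Keep the notation of Section~\ref{SFamily}. In \S\S\ref{SSDeg}--\ref{SSCycle} we assume that $\mathcal M(\la,w)$ has an extremal element $\m_0=(s,t)$, consisting of $r$ pairs. Put
\[
\ka:=\big((s_1+t_1)/e,\dots,(s_r+t_r)/e\big),\qquad g:=\G(\m_0).
\]
Permuting the pairs $(s_k,t_k)$ gives other matchings, so the minimality of $\E(\m_0)$ implies that $\ka$ is a partition of $w$. We have $\n(\ka)=\E(\m_0)$.

\subsection{Degree bounds}\label{SSDeg}

\begin{Lemma}\label{LDeg}
We have:
\begin{enumerate}
\item[{\rm (i)}] Let $j\ge0$, and let $\mu$ be a partition of $w$ with $\n(\mu)\le\n(\ka)+j$. Then $H^i(C(\mu))=0$ unless
\[
g-(2e-2)j\le i\le g+r+(2e-2)j.
\]
\item[{\rm (ii)}] The map $\iota_1\cdots\iota_r\colon H^{g+r}(C(\ka))\to H^g(C(\ka))$ is non-zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Iterating~\eqref{EFilt}, we obtain a filtration of the complex $C(\mu)$, stable under all $\iota_a$, with quotients
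\begin{equation}\label{EPiece}
K(\nu^1/\nu^0)\otimes\dots\otimes K(\nu^l/\nu^{l-1})\otimes\Hom(\De(\la),\nabla(\nu^l)\otimes V^{\otimes f}).
\end{equation}
Here $\nu^0=\varnothing$ and $|\nu^a|-|\nu^{a-1}|=e\mu_a$. The last factor lies in degree $0$, and is non-zero if and only if $\nu^l\subseteq\la$. By Proposition~\ref{PStrip}, the complex~\eqref{EPiece} is acyclic unless the $\nu^a$ form a strip tableau $\T$ of shape contained in $\la$. In that case it is concentrated in the degrees from $\hgt\T$ to $ew-\hgt\T'$.

Let $\m\in\mathcal M(\la,w)$ and $\delta$ be attached to $\T$ by Lemma~\ref{LHeight}, and put $\varepsilon:=\E(\m)-\E(\m_0)$. Then $\delta,\varepsilon\ge0$ and $\delta+\varepsilon=\n(\mu)-\n(\ka)\le j$. As $\m_0$ is extremal,
\[
\hgt\T\ge g-(2e-2)\varepsilon-2\delta\ge g-(2e-2)j.
\]
Similarly, $\hgt\T'\ge\G(\m_0')-(2e-2)j$. By~\eqref{EGG}, we have $ew-\G(\m_0')=g+r$, and (i) follows.

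If $\mu=\ka$, then $\delta=\varepsilon=0$, so $\T=\T_{\m_0}$. Thus only one quotient~\eqref{EPiece} can have cohomology, and its cohomology is isomorphic to $H(C(\ka))$ compatibly with the $\iota_a$. The strips of $\T_{\m_0}$ are connected and have total height $g$, so (ii) follows from Proposition~\ref{PStrip}(iii).
\end{proof}

Let $R_k\subset R$ be the space of homogeneous polynomials of ordinary degree $k$.

\begin{Lemma}\label{LVanish}
For all $j\ge1$ we have
\[
\big(H^{g+r+1+(2e-2)j}(C)\otimes R_{\n(\ka)+j}\big)^\Ga=0,\qquad
\big(H^{g-1-(2e-2)j}(C)^*\otimes R_{\n(\ka)+j}\big)^\Ga=0.
\]
\end{Lemma}

\begin{proof}
The stabilizer in $\Ga$ of a monomial is conjugate to $\Ga_\mu$, where $\mu$ is the partition formed by the multiplicities of its exponents. The degree of the monomial is at least $\n(\mu)$. Hence, for any $\Ga$-module $W$, the space $(W\otimes R_k)^\Ga$ is a direct sum of spaces $W^{\Ga_\mu}$ with $\n(\mu)\le k$. The result now follows from Proposition~\ref{PInv} and Lemma~\ref{LDeg}(i).
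\end{proof}

\subsection{A cycle and a cocycle}\label{SSCycle}

\begin{Theorem}\label{TMain}
If $\mathcal M(\la,w)$ has an extremal element, then $\cx S_v^\la\ge w$.
\end{Theorem}

\begin{proof}
Let $I_1,\dots,I_r$ be the intervals associated with $\ka$. By Proposition~\ref{PInv} and Lemma~\ref{LDeg}(ii), there is a $\Ga_\ka$-invariant $\partial$-cycle $z\in C^{g+r}$ such that the class of $Y_1\cdots Y_rz$ is non-zero. This class is also $\Ga_\ka$-invariant. So there is a $\Ga_\ka$-invariant functional $\phi\in(C^g)^*$ with $\phi\partial=0$ and $\phi(Y_1\cdots Y_rz)\ne0$. Choose $i_a\in I_a$ for $1\le a\le r$ so that
\begin{equation}\label{ENonzero}
\phi(y_{i_1}\cdots y_{i_r}z)\ne0.
\end{equation}

Let $x^\ba$ be the monomial in which $x_i$ has exponent $a-1$ for $i\in I_a$. Its degree is $\n(\ka)$ and its stabilizer is $\Ga_\ka$. Put
\[
z_0:=\sum_{\ga\in\Ga/\Ga_\ka}\ga(z\otimes x^\ba),\qquad\phi_0:=\sum_{\ga\in\Ga/\Ga_\ka}\ga(\phi\otimes x^\ba).
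\]
We construct inductively elements
\[
z_j\in\big(C^{g+r+(2e-2)j}\otimes R_{\n(\ka)+j}\big)^\Ga\quad\text{with}\quad\partial z_j=-Bz_{j-1}\qquad(j\ge1).
\]
The element $Bz_{j-1}$ is $\Ga$-invariant. It is a $\partial$-cycle, because $\partial Bz_{j-1}=-B\partial z_{j-1}$, where $\partial z_0=0$ and $B\partial z_{j-1}=-B^2z_{j-2}=0$ for $j\ge2$. Its class lies in the first space of Lemma~\ref{LVanish}, so it is a boundary. Averaging over $\Ga$, we obtain $z_j$. Since $C$ is bounded, the sum $\tilde z:=\sum_jz_j$ is finite, and $D\tilde z=0$.

Apply the same argument to the dual complex, using the second space of Lemma~\ref{LVanish}. It gives elements
\[
\phi_j\in\big((C^{g-(2e-2)j})^*\otimes R_{\n(\ka)+j}\big)^\Ga\quad\text{with}\quad\phi_j\partial=-\phi_{j-1}B\qquad(j\ge1).
\]
Thus $\tilde\phi:=\sum_j\phi_j$ is an $R$-linear map $C\otimes R\to R$ with $\tilde\phi D=0$.

The element $\tilde y_{i_1}\cdots\tilde y_{i_r}\tilde z$ is a $D$-cycle. Its image under $\tilde\phi$ is a polynomial whose component of degree $2\n(\ka)$ is $\phi_0(y_{i_1}\cdots y_{i_r}z_0)$. If two permutations of the vector $\ba$ have sum $2\ba$, then both equal $\ba$, as all three vectors have the same Euclidean length. So the coefficient of $x^{2\ba}$ in this polynomial is the non-zero number~\eqref{ENonzero}.

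Therefore $\tilde\phi$ induces a non-zero homomorphism $H(C\otimes R,D)\to R$. In particular, $H(C\otimes R,D)$ is not torsion, and Proposition~\ref{PDetect} completes the proof.
\end{proof}

\subsection{Symmetric groups}
We now take $e=p$.

\begin{proof}[Proof of Theorems~\ref{TA} and~\ref{TB}]
In Theorem~\ref{TB}, put $w:=(h_1+\dots+h_r)/p$. We may assume that $w\ge1$. In both cases, $\mathcal M(\la,w)$ has an extremal element by Lemma~\ref{LExtremal}. So $\cx S^\la\ge w$ by Theorem~\ref{TMain} and Lemma~\ref{LSpec}. In view of~\eqref{EUpper}, this proves Theorem~\ref{TA}.

Deleting the first $r$ rows and columns of $\la$ has the same effect as removing rim hooks of lengths $h_1,\dots,h_r$. If the result is a $p$-core, then $\la$ has $p$-weight $w$, and~\eqref{EUpper} gives the last assertion of Theorem~\ref{TB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CC}]
By \S\ref{SSPar}, the partitions in question correspond to the $p$-multipartitions of $w$ with $r$ diagonal hooks in total. Fix the number of diagonal hooks in each component. Such a multipartition is then given by its $2r$ Frobenius coordinates. These are non-negative integers with sum $w-r$, subject only to the arm lengths and the leg lengths decreasing strictly within each component. The number of choices is asymptotic to a positive multiple of $w^{2r-1}$. An equality between two diagonal hook lengths is a further independent linear equation, and leaves $O(w^{2r-2})$ choices. Theorem~\ref{TA} applies to all the others.
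\end{proof}

\begin{Remark}\label{RTies}
Suppose that $\la$ has empty core and $\ka(\la)$ has repeated parts. Then $\E$ attains its minimum at several matchings, and their tableaux have different heights. The degree argument of Theorem~\ref{TMain} applies to cycles of the largest degree and to cocycles of the smallest degree. These degrees may now differ by more than $r$, so the operator $Y_1\cdots Y_r$ need no longer connect them. By Hemmer's theorem~\cite{He}, this difficulty cannot be overcome when $\la$ is $p\times p$. The conjecture predicts that there is no other exception.
\end{Remark}

\end{document}
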